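\documentclass[12pt]{amsart}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RJ}{\mathcal{R}/\mathcal{J}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}

\title[Generic $C^1$ splines in any dimension]{The homology of $C^1$ splines on generic triangulations in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a generic triangulation of a disk or of a three dimensional ball, the dimension of the space of $C^1$ splines of large degree is given by a formula in the numbers of faces. Schenck asked whether, in every dimension $n$, the lower homology of the $C^1$ spline complex of a generic triangulation vanishes in large degree, which would extend these formulas to $\R^n$. We answer this question. The modules $H_i$ with $i\le n-2$ vanish in all degrees, so the expected formula is always a lower bound. For $n\ge4$, however, $H_{n-1}$ is nonzero in all large degrees as soon as the link of one interior vertex is not a stacked sphere. No other formula in the face numbers can replace the expected one: for every $n\ge 4$ we construct two generic triangulations of a ball with the same numbers of interior and boundary faces, whose $C^1$ spline spaces have different dimensions in every degree $d\ge4$.
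\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a finite simplicial complex in $\R^n$, $n\geq2$, whose support is an $n$-dimensional ball. We write $S^1_d(\Delta)$ for the space of continuously differentiable functions on this ball which agree with a polynomial of degree at most $d$ on each simplex. These are the conforming finite element spaces for equations of fourth order, and they are also used to fit scattered data in several variables. We say that $\Delta$ is in \emph{general position} if any $n+1$ of its vertices are affinely independent, and \emph{generic} if the coordinates of its vertices are algebraically independent over $\mathbb{Q}$.

The dimension of $S^1_d(\Delta)$ can jump at special positions of the vertices; for recent examples with planar cubics see \cite{WD} and \cite{Potu}. The basic problem is therefore to find its generic value. For $n=2$ a formula in the numbers of faces was conjectured by \cite{Strang}. It was proved by \cite{Bil}, who combined a chain complex with a rank computation of \cite{Wh}. For $n=3$ and $d\ge8$ a formula of the same kind is due to \cite{ASW}. Both formulas are the Euler characteristic of the complex $\RJ$ of \cite{SS}, whose top homology $H_n(\RJ)$ is the spline module. In his list of open questions, \citet[Section 6.1]{Survey} raised the possibility that
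\begin{equation}\label{question}
H_i(\RJ)_d=0\qquad\text{for all $i<n$ and $d\gg0$}
\end{equation}
for $C^1$ splines on a generic $\Delta$ in any dimension, and pointed out that this would give a combinatorial dimension formula.

We determine for which $i$ and $n$ statement \eqref{question} is true. For $i\le n-2$ it holds in every dimension and in every degree (Theorem \ref{lower}). For $i=n-1$ it holds when $n\le3$ and fails for every $n\ge4$, where it forces the link of each interior vertex to be stacked (Theorem \ref{main}). We also show that the consequence sought from \eqref{question} is itself out of reach: when $n\ge4$ and $d\ge4$, the generic dimension of $S^1_d(\Delta)$ is not a function of the numbers of interior and boundary faces (Theorem \ref{noformula}).

The proofs replace $\RJ$ by a single map from piecewise polynomial functions and vector fields to piecewise polynomial one-forms. They draw on three earlier ideas. The splitting of piecewise polynomials by barycentric monomials goes back to \cite{Bil89}. The localization of spline homology at a face appears in \cite{Spectral}. The detection of homology on a vertex star, by comparing its Euler characteristic in low degree with the space of polynomials, was used by \cite{DV1,DV2} for trivariate splines.

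Section \ref{complex} introduces the complex and proves the vanishing theorem. In Section \ref{homology} we bound the one remaining homology module from below. Section \ref{comparison} relates these results to the known formulas in dimensions two and three. The triangulations with equal face numbers are built in Section \ref{facenumbers}, and Section \ref{examples} contains two small examples and some remarks.

\section{The spline complex and piecewise polynomial forms}\label{complex}

We need the complex both for balls and for the links of their faces, so we treat the two cases together. Let $V$ be a real vector space of dimension $D$ and put $R=\Sym V^*$. Let $K$ be a finite simplicial complex with a vector of $V$ assigned to each vertex $v$; we denote this vector by $v$ as well. For a face $\tau$, let $V_\tau$ be the span of its vertices and $I_\tau\subset R$ the ideal of $V_\tau$. The number of $i$-dimensional faces of $K$ is $f_i$.

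We call $K$ a \emph{ball in $V$} or a \emph{sphere in $V$} if it triangulates a ball or a sphere of dimension $D-1$ and the vectors of each face are linearly independent. Let $K^0_i$ be the set of $i$-dimensional faces not contained in the boundary. For a sphere every face is interior, and we include the empty face, of dimension $-1$. The simplicial boundary maps modulo $\partial K$ define a complex of graded $R$-modules
\[
\C(K):\qquad \C_i(K)=\bigoplus_{\tau\in K_i^0}R/I_\tau^2 .
\]

A triangulation $\Delta\subset\R^n$ becomes a ball in $V=\R^{n+1}$ when each vertex $p$ is replaced by $(p,1)$. Then $\C(\Delta)$ is the homogeneous form of the complex of \cite{Bil}, and $H_n(\C(\Delta))_d\cong S^1_d(\Delta)$. The complex $\RJ$ of \cite{SS} is defined in the same way with $I_\tau^2$ replaced by the ideal $\mathcal{J}(\tau)$. This ideal is generated by the squares of the equations of the $(n-1)$-faces containing $\tau$.

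\begin{lem}\label{same}
If $\Delta$ is in general position, then $\RJ=\C(\Delta)$.
\end{lem}

\begin{proof}
Let $\tau$ be an interior face of codimension $c$. All faces containing $\tau$ are interior. Choose an $n$-simplex containing $\tau$, and let $y_1,\dots,y_c$ be its barycentric coordinates at the vertices outside $\tau$. They generate $I_\tau$, and each $y_i^2$ lies in $\mathcal{J}(\tau)$. For $i\ne j$, the face $y_i=y_j=0$ lies in at least three $(n-1)$-faces. By general position these span distinct hyperplanes, so the squares of their equations span all quadratic forms in $y_i,y_j$. Hence $y_iy_j\in\mathcal{J}(\tau)$ and $\mathcal{J}(\tau)=I_\tau^2$.
\end{proof}

Now let $K$ be any complex with vectors in $V$. Its face ring $A(K)$ has as a basis the monomials $x^a$, in variables $x_v$ indexed by the vertices, such that $\supp a\in K$. Let $\Omega(K)$ be the $A(K)$-module of one-forms with basis
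\[
x^a\,dx_v,\qquad \supp a\cup\{v\}\in K,
\]
all other monomial forms being zero. We call $\supp a\cup\{v\}$ the support of $x^a\,dx_v$. Consider the linear map
\begin{align*}
\delta:\ A(K)\oplus\bigl(A(K)\otimes V^*\bigr)&\longrightarrow\Omega(K),\\
(f,\ g\otimes\ell)&\longmapsto df-g\sum_v\ell(v)\,dx_v .
\end{align*}
It preserves degrees if $x_v$, $dx_v$ and the elements of $V^*$ have degree one. We put
\[
S(K)=\ker\delta,\qquad Q(K)=\coker\delta .
\]

\begin{prop}\label{twoterm}
Let $K$ be a ball or a sphere in $V$. Then, as graded vector spaces,
\[
H_{D-1}(\C(K))\cong S(K),\qquad H_{D-2}(\C(K))\cong Q(K),
\]
and all other homology of $\C(K)$ vanishes.
\end{prop}

\begin{proof}
Regard a face $\tau$ as a full simplex. Since its vertices are a basis of $V_\tau$, the spaces $A(\tau)$ and $\Omega(\tau)$ consist of all polynomial functions and all polynomial one-forms on $V_\tau$. We have a sequence
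\begin{equation}\label{local}
0\longrightarrow R/I_\tau^2\longrightarrow A(\tau)\oplus\bigl(A(\tau)\otimes V^*\bigr)\xrightarrow{\ \delta\ }\Omega(\tau)\longrightarrow0,
\end{equation}
in which the first map restricts a polynomial and its full gradient to $V_\tau$. This sequence is exact. Indeed, a class modulo $I_\tau^2$ is given freely by its values and its first derivatives in a set of complementary directions along $V_\tau$. The equation $\delta=0$ says that the remaining, tangential, components of the gradient are the derivatives of the values. Surjectivity holds because $V^*\to V_\tau^*$ is onto.

The sequence \eqref{local} commutes with restriction to smaller faces. Summing it over the interior faces gives a short exact sequence of complexes
\begin{equation}\label{ses}
0\longrightarrow\C(K)\longrightarrow\mathcal{A}\oplus(\mathcal{A}\otimes V^*)\longrightarrow\mathcal{W}\longrightarrow0,
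\end{equation}
where $\mathcal{A}_i=\bigoplus_{\tau\in K_i^0}A(\tau)$ and $\mathcal{W}_i=\bigoplus_{\tau\in K_i^0}\Omega(\tau)$.

Both $\mathcal{A}$ and $\mathcal{W}$ split into one summand for each basis element of $A(K)$ and $\Omega(K)$, respectively. If that element has support $\rho$, its summand has one copy of $\R$ for every interior face containing $\rho$. Up to a shift, this is the augmented chain complex of $\lk\rho$ when $\rho$ is interior, and the chain complex of $\lk\rho$ modulo its boundary otherwise. Links in a ball or a sphere are homology spheres or homology balls. So each summand has homology $\R$ in position $D-1$, spanned by the fundamental class, and no other homology.

Thus the homology of $\mathcal{A}$ and of $\mathcal{W}$ is concentrated in position $D-1$, where it equals $A(K)$ and $\Omega(K)$, and the map induced by \eqref{ses} is $\delta$. The long exact sequence gives the statement.
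\end{proof}

For $d\ge1$ there are $\binom{d-1}{i}$ monomials and $(i+1)\binom{d-1}{i}$ monomial forms of degree $d$ supported on a given $i$-face. Hence, for $d\ge2$,
\begin{equation}\label{euler}
\dim S(K)_d-\dim Q(K)_d=\chi_d(K),
\end{equation}
where
\[
\chi_d(K):=\sum_{i\ge0}f_i\left[D\binom{d-2}{i}-i\binom{d-1}{i}\right].
\]
For a ball or a sphere, $\chi_d(K)$ is therefore the Euler characteristic of $\C(K)$ in degree $d$, normalized so that the top term counts positively. Together with Lemma \ref{same}, this proves our first theorem.

\begin{thm}\label{lower}
Let $\Delta\subset\R^n$ be a triangulated ball in general position. Then $H_i(\RJ)=0$ for all $i\le n-2$, and $H_{n-1}(\RJ)\cong Q(\Delta)$. For every $d\ge2$,
\[
\dim S^1_d(\Delta)=\chi_d(\Delta)+\dim H_{n-1}(\RJ)_d\ \ge\ \chi_d(\Delta).
\]
\end{thm}

\section{A lower bound on the dimension of $H_{n-1}(\RJ)$}\label{homology}

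We first describe the dual of $Q(K)$. Let $P$ be the polynomial ring in variables $X_v$, and let $P_v\subset P$ be spanned by the monomials $X^a$ with $\supp a\cup\{v\}\in K$. Each $P_v$ is closed under differentiation.

\begin{lem}\label{dual}
The dual of $Q(K)_d$ is the space of families $(t_v)$, with $t_v\in P_v$ homogeneous of degree $d-1$, such that
\begin{equation}\label{dualeq}
\sum_v t_v\otimes v=0\ \text{ in }P\otimes V,\qquad \sum_vX_v\,t_v=0\ \text{ in }P .
\end{equation}
In particular, $Q(K)=0$ if $K$ has $D+1$ vertices and they span $V$.
\end{lem}

\begin{proof}
Pair the $x$-monomials with $P$ by differentiation, and let $(t_v)$ act on $\Omega(K)$ by $g\,dx_v\mapsto\langle g,t_v\rangle$. This identifies the families with the dual of $\Omega(K)_d$. Both $\sum\ell(v)t_v$ and $\sum X_vt_v$ involve only monomials supported on faces of $K$, and such polynomials pair perfectly with $A(K)$. So $(t_v)$ annihilates $\delta(A(K)\otimes V^*)$ exactly when the first equation holds. Since $\langle\partial f/\partial x_v,t_v\rangle=\langle f,X_vt_v\rangle$, it annihilates all $df$ exactly when the second holds.

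In the last case there is a single linear relation $\sum a_vv=0$. The first equation gives $t_v=a_vt$ for some $t\in P$. The second becomes $(\sum a_vX_v)\,t=0$, so $t=0$.
\end{proof}

Suppose that two $(D-1)$-spheres $L_1,L_2$ intersect exactly in a common facet $F$ and its faces. Their connected sum $L_1\#L_2$ is obtained from $L_1\cup L_2$ by deleting $F$ and keeping its proper faces. A sphere is \emph{stacked} if it is an iterated connected sum of boundaries of simplices.

\begin{lem}\label{sum}
Assume that the vertices of $F$ form a basis of $V$. There is a graded surjection
\[
Q(L_1)\oplus Q(L_2)\longrightarrow Q(L_1\#L_2).
\]
It is bijective in degrees less than $D$, and its kernel in degree $D$ has dimension at most $D-1$.
\end{lem}

\begin{proof}
Put $K=L_1\cup L_2$. The monomial bases show that
\[
0\longrightarrow A(K)\longrightarrow A(L_1)\oplus A(L_2)\longrightarrow A(F)\longrightarrow0
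\]
is exact, and likewise for $\Omega$. By \eqref{local}, $Q(F)=0$ and $S(F)\cong R$. A polynomial on $V$, together with its gradient, defines an element of $S(L_1)$ through the substitution $\ell\mapsto\sum\ell(v)x_v$. So $S(L_1)\to S(F)$ is onto, and the snake lemma gives $Q(K)\cong Q(L_1)\oplus Q(L_2)$.

Restriction from $K$ to $L_1\#L_2$ is surjective on both the source and the target of $\delta$. Hence $Q(K)\to Q(L_1\#L_2)$ is onto, and its kernel is spanned by the classes of the monomial forms with support $F$. There are no such forms in degree less than $D$. In degree $D$ there are $D$ of them, and their sum is the differential of $\prod_{v\in F}x_v$.
\end{proof}

For a sphere $L$ of dimension $D-1$ put
\[
g(L)=f_1-Df_0+\binom{D+1}{2}.
\]
We use the lower bound theorem in the form proved by \cite{Kalai87}: if $D\ge4$, then $g(L)\ge0$, with equality if and only if $L$ is stacked.

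\begin{lem}\label{deficit}
Let $L$ be a sphere in $V$. Then $\dim Q(L)_2\ge g(L)$. If $D=4$, then also
\[
\dim Q(L)_3\ge2g(L),\qquad \dim Q(L)_4\ge2g(L)-3(f_0-5).
\]
\end{lem}

\begin{proof}
Since $S(L)$ contains $R$, equation \eqref{euler} gives $\dim Q(L)_d\ge\dim R_d-\chi_d(L)$. We have $\chi_2(L)=Df_0-f_1$, which proves the first claim. For a $3$-sphere, $f_3=f_1-f_0$ and $f_2=2f_3$. Therefore
\begin{align*}
\chi_3(L)&=4f_0+2f_1-2f_2=20-2g(L),\\
\chi_4(L)&=4f_0+5f_1-2f_2-3f_3=35+3(f_0-5)-2g(L),
\end{align*}
while $\dim R_3=20$ and $\dim R_4=35$.
\end{proof}

Let $\tau$ be an interior face of $\Delta$ of codimension $c\geq 2$. Its link is a sphere in the $c$-dimensional space $V/V_\tau$. Let $R'\subset R$ be the ring of polynomials on this quotient. We regard $Q(\lk\tau)$ as a graded $R'$-module through Proposition \ref{twoterm}.

\begin{lem}\label{localize}
Let $\Delta$ be in general position and put $\mathfrak p=I_\tau$. Then
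\[
H_{n-1}(\RJ)_{\mathfrak p}\cong\bigl(Q(\lk\tau)\otimes_{R'}R\bigr)_{\mathfrak p}.
\]
If every interior face of $\Delta$ contains $\tau$, the isomorphism holds without localizing.
\end{lem}

\begin{proof}
The faces containing $\tau$ span a quotient complex of $\C(\Delta)$. Their ideals are generated in $R'$, so this quotient is $\C(\lk\tau)\otimes_{R'}R$, up to a shift. As $R$ is free over $R'$, its homology in position $n-1$ is $Q(\lk\tau)\otimes_{R'}R$. This proves the last assertion.

In general, the summand $R/I_\gamma^2$ survives localization at $\mathfrak p$ exactly when $V_\tau\subset V_\gamma$. If $\dim\gamma<n$, general position makes this equivalent to $\tau\subset\gamma$. The $n$-simplices not containing $\tau$ also survive, but their boundaries become zero, so they do not affect $H_{n-1}$.
\end{proof}

\begin{thm}\label{main}
Let $n\ge4$ and let $\Delta\subset\R^n$ be a triangulated ball in general position.
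\begin{enumerate}
\item For an interior face $\tau$ of codimension at least four, the localization of $H_{n-1}(\RJ)$ at $I_\tau$ is zero if and only if $\lk\tau$ is stacked. In particular, if some interior vertex has a link which is not stacked, then $H_{n-1}(\RJ)_d\ne0$ for all $d\gg0$.
\item Put $G=\sum_{\tau\in\Delta^0_{n-4}}g(\lk\tau)$. Then
\[
\liminf_{d\to\infty}\ \frac{\dim S^1_d(\Delta)-\chi_d(\Delta)}{d^{\,n-4}}\ \ge\ \frac{3G}{(n-4)!}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $L=\lk\tau$, where $\tau$ has codimension $c\ge4$. The prime $I_\tau$ is generated by the homogeneous maximal ideal of $R'$. By Lemma \ref{localize}, the localization therefore vanishes exactly when $Q(L)=0$. Any $c$ vertices of $L$ form a basis of $V/V_\tau$. So if $L$ is stacked, Lemmas \ref{dual} and \ref{sum} give $Q(L)=0$. If it is not, then $g(L)>0$ and $Q(L)_2\ne0$ by Lemma \ref{deficit}. In that case $M=H_{n-1}(\RJ)$ has positive Krull dimension, so its Hilbert polynomial is not zero. This proves (1).

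By Theorem \ref{lower}, the numerator in (2) is $\dim M_d$. If the Krull dimension of $M$ exceeds $n-3$, the limit is infinite. Otherwise the limit is $1/(n-4)!$ times the multiplicity of $M$ in dimension $n-3$. For $\tau\in\Delta^0_{n-4}$, the ideals $I_\tau$ are distinct linear primes of that dimension. By the associativity formula, the multiplicity is at least the sum of the lengths of the modules $M_{I_\tau}$. By Lemma \ref{localize} each length equals $\dim_\R Q(\lk\tau)$, and this is at least $3g(\lk\tau)$ by Lemma \ref{deficit}.
\end{proof}

The following construction shows that the theorem applies in every dimension $n\ge4$. Let $L$ be the boundary of a simplicial $4$-polytope in $\R^4\times\{0\}$. Let $\tau$ be an $(n-4)$-simplex in $\{0\}\times\R^{n-4}$, and assume that the polytope and $\tau$ both have the origin in their relative interiors. The join
\[
\Delta_n(L)=\tau*L
\]
triangulates a convex $n$-polytope, and its interior faces are the faces containing $\tau$. After a small perturbation of the vertices it is a generic triangulation of a ball. Taking for $L$ any such sphere which is not stacked, we obtain the answer to the question in the introduction.

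\begin{cor}
For every $n\ge4$ there is a generic triangulated ball in $\R^n$ for which \eqref{question} fails.
\end{cor}

\section{The formulas of Billera and of Alfeld, Schumaker and Whiteley}\label{comparison}

We now check that the two classical formulas are cases of equality in Theorem \ref{lower}. For $n=2$, let $f_i^0$ be the number of interior $i$-faces. \cite{Bil} proved that for a generic triangulated disk and $d\ge2$,
\[
\dim S^1_d(\Delta)=\binom{d+2}{2}f_2-(2d+1)f_1^0+3f_0^0 .
\]
The right side is the Euler characteristic of $\RJ$, written term by term. So it equals $\chi_d(\Delta)$, and $H_1(\RJ)_d=0$.

For $n=3$, let $T$, $V_I$ and $V_B$ be the numbers of tetrahedra, interior vertices and boundary vertices.

\begin{thm}[\citealp{ASW}]
For a generic triangulation of a three dimensional ball and $d\ge8$,
\begin{equation}\label{asw}
\dim S^1_d(\Delta)=\frac{d(d-1)(d-5)}{6}\,T+3(d-1)V_I+d(d-1)V_B+1+5d-2d^2 .
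\end{equation}
\end{thm}

\begin{prop}
The right side of \eqref{asw} equals $\chi_d(\Delta)$ for all $d\ge2$. It is therefore a lower bound on $\dim S^1_d(\Delta)$ for all $d\ge2$ and every $\Delta$ in general position. For generic $\Delta$ and $d\ge8$ we have $H_2(\RJ)_d=0$.
\end{prop}

\begin{proof}
For $D=4$ the definition gives
\[
\chi_d(\Delta)=4f_0+(3d-7)f_1+(d-2)(d-5)f_2+\frac{(d-2)(d-3)(d-13)}{6}\,f_3 .
\]
In a triangulated $3$-ball, $f_0=V_I+V_B$, $f_1=T+V_I+2V_B-3$, $f_2=2T+V_B-2$ and $f_3=T$. Substitution yields \eqref{asw}. The other two claims follow from Theorem \ref{lower}.
\end{proof}

Thus \eqref{question} holds for all generic triangulated $n$-balls if and only if $n\le3$.

\section{Triangulations with equal face numbers for $n\ge4$}\label{facenumbers}

The number $g(L)$ depends only on the face numbers of $L$. One might therefore hope to repair the expected formula by adding a term in the face numbers. To exclude this we compute $Q$ exactly for one sphere.

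Let $L_0$ be the join of the boundaries of two triangles, with vertex sets $\{1,2,3\}$ and $\{4,5,6\}$. It is the boundary of a simplicial $4$-polytope with $6$ vertices and $15$ edges, so $g(L_0)=1$.

\begin{lem}\label{six}
For all configurations of six vectors in a nonempty Zariski open subset of $(\R^4)^6$, defined over $\mathbb{Q}$, the spaces $Q(L_0)_2$, $Q(L_0)_3$, $Q(L_0)_4$ have dimensions $1$, $2$, $1$, and $Q(L_0)_d=0$ for every other $d$.
\end{lem}

\begin{proof}
Assume that any four of the vectors are independent. Let $(a_v)$ and $(b_v)$ be a basis of their linear relations and put $w_v=(a_v,b_v)\in\R^2$. The six vectors $w_v$ are then pairwise independent. Rescaling the vertex vectors does not change $Q(L_0)$ up to isomorphism, so we may assume that
\[
w_1+w_2+w_3=0,\qquad w_4+w_5+w_6=0 .
\]
Up to a scalar there is one symmetric bilinear form $B$ on $\R^2$ with
\begin{equation}\label{form}
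B(w_1,w_2)=B(w_2,w_3)=B(w_3,w_1),
\end{equation}
and there is one with the same property for $w_4,w_5,w_6$. We assume that these two forms are not proportional. The two triples can be chosen independently, so our assumptions define a nonempty open set.

Put $z=(\xi,\eta)=\sum X_vw_v$ and $\ell_v=\det(w_v,z)$. The first equation in \eqref{dualeq} says that $t_v=a_vt'+b_vt''$ with $t',t''\in P$. The second then reads $\xi t'+\eta t''=0$, so $t_v=\ell_vs$ for a unique $s\in P$. By Lemma \ref{dual}, $Q(L_0)_d$ is dual to $E_{d-2}$, where
\[
E=\{s\in P:\ \ell_vs\in P_v\text{ for all }v\}.
\]
Write $\partial_v=\partial/\partial X_v$ and $\kappa=\det(w_1,w_2)=-\det(w_1,w_3)$. The condition at $v=1$ says that $\ell_1s$ is killed by $\partial_2\partial_3$ and by $\partial_4\partial_5\partial_6$, that is,
\begin{equation}\label{cond}
\ell_1\,\partial_2\partial_3s+\kappa\,(\partial_3s-\partial_2s)=0,\qquad \partial_4\partial_5\partial_6(\ell_1s)=0 .
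\end{equation}
The conditions at the other vertices are analogous.

Let $U$ be the four dimensional space of constant vector fields that kill $\xi$ and $\eta$. They kill every $\ell_v$, so they map $E$ to itself. Put
\[
e=X_1+X_2+X_3,\quad e'=X_4+X_5+X_6,\quad \sigma=\partial_1+\partial_2+\partial_3,\quad\sigma'=\partial_4+\partial_5+\partial_6 .
\]
Then $U=U_0\oplus\R\sigma\oplus\R\sigma'$, where $U_0$ consists of the fields killing $\xi,\eta,e,e'$. We determine $E$ one degree at a time.

\emph{Degrees $0$ and $1$.} Constants satisfy \eqref{cond}. For a linear form, the conditions say that $\partial_1s=\partial_2s=\partial_3s$ and $\partial_4s=\partial_5s=\partial_6s$. So $E_0=\R$ and $E_1=\langle e,e'\rangle$.

\emph{Degree $2$.} Let $s\in E_2$ and $u\in U_0$. The forms $us$, $\sigma s$ and $\sigma's$ lie in $\langle e,e'\rangle$. Hence $\sigma us=u\sigma s=0$ and likewise $\sigma'us=0$, which forces $us=0$. So $s$ is a polynomial in $\xi,\eta,e,e'$. Since $\sigma s$ and $\sigma's$ lie in $\langle e,e'\rangle$, it has the form
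\[
s=\tfrac12B(z,z)+\alpha e^2+\beta ee'+\alpha'e'^2
\]
with $B$ symmetric. The first equation of \eqref{cond} becomes
\[
\det(w_1,z)\bigl(B(w_2,w_3)+2\alpha\bigr)+\kappa\,B(w_3-w_2,z)=0 .
\]
Setting $z=w_1$, and arguing in the same way at the vertex $2$, we get \eqref{form}. The other triangle gives the corresponding equations for $w_4,w_5,w_6$. By our assumption $B=0$, and then $\alpha=\alpha'=0$. Conversely, $ee'$ satisfies \eqref{cond} and its analogues. So $E_2=\langle ee'\rangle$.

\emph{Degrees at least $3$.} Let $s\in E_3$. There is a linear function $\lambda$ on $U$ with $us=\lambda(u)\,ee'$. From $\sigma'\sigma s=\sigma\sigma's$ we get $\lambda(\sigma)e=\lambda(\sigma')e'$, so $\lambda(\sigma)=0$. Then $\sigma us=u\sigma s=0$ gives $\lambda(u)=0$ for all $u$. Thus $U$ kills $E_3$.

Finally, let $j\ge3$ and let $s\in E_j$ be killed by $U$. Then $\ell_1s$ is a binary form in $\xi,\eta$ of degree at least $4$. On such forms $\partial_v$ acts as the derivative in the direction $w_v$. So $\partial_2\partial_3$ and $\partial_4\partial_5\partial_6$ act as coprime binary operators of orders $2$ and $3$, and they generate all operators of order at least $4$. Both kill $\ell_1s$, hence $s=0$. This gives $E_3=0$, and by induction $E_j=0$ for all $j\ge3$.
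\end{proof}

\begin{thm}\label{noformula}
Let $n\ge4$ and $m\ge12$. There are generic triangulated balls $\Delta',\Delta''\subset\R^n$, with the same numbers of interior faces and of boundary faces in each dimension, such that for every $d\ge4$
\[
\dim S^1_d(\Delta'')-\dim S^1_d(\Delta')\ \ge\ \frac{(m-4)(m-11)}{2}\binom{d+n-8}{n-4}\ >\ 0 .
\]
\end{thm}

\begin{proof}
Let $N$ be the boundary of the cyclic $4$-polytope with $m$ vertices. Its graph is complete, so
\[
g:=g(N)=\binom m2-4m+10=\binom{m-4}{2}.
\]
Let $L'$ be a connected sum of $g$ copies of $L_0$. It has $2g+4$ vertices. Let $L''=N\#Z$, where $Z$ is a stacked $3$-sphere with $2g+8-m$ vertices. Then $L''$ also has $2g+4$ vertices. The invariant $g(\cdot)$ is additive under connected sums, so $g(L')=g(L'')=g$. The two spheres thus have the same $f_0$ and $f_1$, and hence the same face numbers.

A connected sum of boundaries of simplicial polytopes is again such a boundary. So we may take generic realizations $\Delta'$ and $\Delta''$ of $\Delta_n(L')$ and $\Delta_n(L'')$. Their interior and boundary face numbers agree, and therefore $\chi_d(\Delta')=\chi_d(\Delta'')$.

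In both cases the link of the central face $\tau$ is a sphere in $V/V_\tau\cong\R^4$, and any four of its vertices are independent. The affine map $\R^n\to V/V_\tau$ is onto, so by genericity each copy of $L_0$ lies in the open set of Lemma \ref{six}. By Lemma \ref{sum}, $Q(L')$ is concentrated in degrees $2,3,4$, where its dimensions are at most
\[
g,\qquad 2g,\qquad g .
\]
On the other hand, Lemmas \ref{sum} and \ref{deficit} show that the dimensions of $Q(L'')$ in these degrees are at least
\[
g,\qquad 2g,\qquad 2g-3(m-5)-3 .
\]
So $\dim Q(L'')_j\ge\dim Q(L')_j$ for every $j$, and for $j=4$ the difference is at least
\[
g-3(m-4)=\frac{(m-4)(m-11)}{2}.
\]

The ring $R$ is a polynomial ring in $n-3$ variables over $R'$. Theorem \ref{lower} and the last part of Lemma \ref{localize} therefore give
\[
\dim S^1_d(\Delta_n(L))=\chi_d(\Delta_n(L))+\sum_{j\le d}\binom{d-j+n-4}{n-4}\dim Q(L)_j
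\]
for $L=L'$ and $L=L''$. Subtracting the two identities proves the theorem.
\end{proof}

\section{Examples and remarks}\label{examples}

\begin{example} The cross-polytope.
\end{example}

Divide the four dimensional cross-polytope into $16$ simplices by joining its facets to an interior point, and move the nine vertices slightly into general position. The link of the interior vertex has $8$ vertices and $24$ edges, so $g=2$. By Lemmas \ref{deficit} and \ref{localize},
\[
\dim S^1_d(\Delta)\ge\chi_d(\Delta)+6\qquad\text{for all }d\ge3 .
\]

\begin{example} Nine simplices around a vertex.
\end{example}

Let $\Delta$ be a generic realization of $\Delta_4(L_0)$. It has seven vertices, and its numbers of interior faces of dimensions $0,\dots,4$ are $1,6,15,18,9$. Here $\chi_d(\Delta)=14,32,68$ for $d=2,3,4$. By Lemmas \ref{localize} and \ref{six}, the true dimensions are $15,35,72$, and
\[
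\dim S^1_d(\Delta)=\chi_d(\Delta)+4\qquad\text{for all }d\ge4 .
\]
\medskip

\noindent\textbf{Remark 1.} In degree two, the solutions of \eqref{dualeq} are the skew-symmetric weights $\omega_{uv}$ on the edges with $\sum_v\omega_{uv}\,v=0$ at every vertex $u$. These are the dependencies of the graph in the hyperconnectivity matroid of \cite{Kalai85}. This explains why the invariant of the lower bound theorem occurs. For related chain complexes in the rigidity theory of skeleta, see \cite{TWW}.
\medskip

\noindent\textbf{Remark 2.} The vanishing for stacked links in Theorem \ref{main} is close to earlier results. \cite{Alfeld} proved that the spline module of the Alfeld split of a simplex is free, and \cite{SSo} studied how spline modules change when one simplex is subdivided.
\medskip

\noindent\textbf{Remark 3.} We have not found the generic dimension for an arbitrary triangulation with $n\ge4$. Theorem \ref{noformula} rules out formulas in the face numbers, but not formulas in finer combinatorial data. For $n=4$, Lemma \ref{localize} shows that any such formula must determine the total dimension of $Q(L)$ for the boundary $L$ of every generic simplicial $4$-polytope.

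\end{document}
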